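\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oX}{\overline{X}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal sequences of alarms for the ultimate supremum of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask how close one can get to the supremum of a L\'evy process on $[0,T]$ with $k$ stopping times, when only the best of them counts. For $T=\infty$ we solve the problem for every L\'evy process drifting to $-\infty$ and every non-decreasing penalty: $k$ stopping times on one path are worth exactly as much as a sequential choice among $k$ independent copies of the supremum. For $T<\infty$ we find the exact asymptotics as $k\to\infty$. Apart from two degenerate cases, the error is of order $1/k$ in the scale of the ladder height renewal function, and the rescaled value converges to that of a finite fuel control problem. This limit has a martingale dual and depends on the process only through $t\mapsto\P(X_t>0)$. For regularly varying penalties it is given by a Volterra equation. In particular, for every symmetric process that is not compound Poisson, the least expected error in the quantile scale of the supremum is asymptotic to $8/(\pi^2k)$.
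\end{abstract}

\section{Introduction}\label{sec_intro}

Let $X=(X_t)_{t\geq0}$ be a real valued L\'evy process with $X_0=0$ and augmented natural filtration $(\F_t)_{t\geq0}$. Write
\[ \oX_t=\sup_{s\leq t}X_s \quad\text{and}\quad Y_t=\oX_t-X_t. \]
For a horizon $T\in(0,\infty]$ and an integer $k\geq1$ we study the optimal prediction problem
\begin{equation}\label{eq_main}
V_k(\varphi,T)=\inf_{\tau_1,\dots,\tau_k}\E\Big[\varphi\Big(\oX_T-\max_{i\leq k}X_{\tau_i}\Big)\Big],
\end{equation}
where the $\tau_i$ are stopping times with values in $[0,T]$. We call them \emph{alarms}, and we call the argument of $\varphi$ the \emph{regret}. By a \emph{penalty} we mean a non-decreasing, left continuous function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, and we always assume that $\E[\varphi(\oX_T)]<\infty$. When $T=\infty$ we assume that $X$ drifts to $-\infty$ and put $X_\infty=-\infty$.

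The question comes from Carvajal Pinto and van Schaik \cite{CS}. They observed that for $k=1$ and $T=\infty$ nothing is better than stopping at once. They then moved the target to a distance $b$ below the supremum, solved that problem for spectrally negative processes and a quadratic penalty, and proposed to use the solutions for several values of $b$ as a sequence of alarms. Problem \eqref{eq_main} asks how a sequence of alarms should be designed as a whole, and what it can achieve. The difficulty is that the alarms compete, since each one that is overtaken by a later record is wasted. On a finite horizon the decision depends in addition on the remaining time, and an alarm may be worth placing while $X$ is below its supremum. We give an exact solution for $T=\infty$ and an asymptotically exact solution for $T<\infty$. Jumps of both signs are allowed, and no moment condition is imposed beyond the one above.

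In finance, the best of $k$ chosen values is what the holder of a shout or reset option locks in, so that \eqref{eq_main} is a measure of the gap between such a contract and a lookback contract. In insurance, $X$ may be the surplus of a portfolio whose owner can secure its current value $k$ times before the business is wound up.

Work on optimal prediction has concentrated on $k=1$. See \cite{GPS,Pedersen,DP} for Brownian motion, \cite{BDP} for stable processes without negative jumps, \cite{Allaart} for processes for which only $0$ and $T$ need be considered, and \cite{BS} for the time of the supremum. Stopping with several choices is classical for independent observations \cite{GM,AS}. Options with several reset rights have been treated in the Black--Scholes model through recursive free boundary problems and integral equations, and their link with lookback options is known there \cite{DKW,DK,AK}. For $T=\infty$, $k=2$ and a linear penalty, \eqref{eq_main} amounts to the optimal stopping of $X^+$. This was solved by Darling, Liggett and Taylor \cite{DLT} for random walks and by Mordecki \cite{Mordecki} for L\'evy processes; see \cite{KLN} for recent work on the resulting prophet inequality. We know of no earlier solution of \eqref{eq_main} for general $k$ and $X$, and of no earlier determination of its asymptotics.

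We now collect some fluctuation theory, for which we refer to Chapters IV and VI of \cite{Bertoin} and Chapter 6 of \cite{Kyprianou}. Suppose that $0$ is regular for $(0,\infty)$, i.e.\ $\oX_t>0$ a.s.\ for all $t>0$. Then $Y$ has a continuous local time $L$ at $0$. Let $\mathbf{n}$ be the associated excursion measure and $\zeta\in(0,\infty]$ the length of an excursion, and put
\[ \lambda(t)=\mathbf{n}(\zeta>t),\qquad U([0,t])=\E[L_t],\qquad R(x)=\E\int_0^\infty\one_{\{\oX_s\leq x\}}\d L_s. \]
The function $R$ is the renewal function of the ascending ladder heights. It is finite, continuous and strictly increasing, with $R(0)=0$. The inverse local time $S_l=\inf\{t\,|\,L_t>l\}$ is a possibly killed subordinator. Its Laplace exponent is, for some $d\geq0$,
\begin{equation}\label{eq_kappa}
\begin{split}
\kappa(q)&=dq+q\int_0^\infty e^{-qt}\lambda(t)\d t\\
&=\kappa(1)\exp\Big(\int_0^\infty\frac{e^{-t}-e^{-qt}}{t}\,\P(X_t>0)\d t\Big),
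\end{split}
\end{equation}
and $U$ has Laplace transform $1/\kappa$. Any normalisation of $L$ will do, and unless stated otherwise we take $\kappa(1)=1$. Finally we write
\[ F_t(x)=\P(\oX_t\leq x),\qquad \theta_t=\sup\{s\leq t\,|\,Y_s=0\},\qquad \theta=\theta_T. \]

Section \ref{sec_main} contains the exact solution for $T=\infty$ (Theorem \ref{thm_inf}) and the statements of the two finite horizon results (Theorems \ref{thm_limit} and \ref{thm_power}). The latter are proved in Section \ref{sec_proofs}. In Section \ref{sec_exam} we evaluate the limits for symmetric and stable processes and specialise to spectrally negative ones.

\section{Main results and discussion}\label{sec_main}

Define $m_j=m_j(\varphi)$ by
\begin{equation}\label{eq_moser}
m_1=\E[\varphi(\oX_T)],\qquad m_{j+1}=\E[\varphi(\oX_T)\wedge m_j].
\end{equation}
This is the Cayley--Moser recursion \cite{Moser}: $m_k$ is the least expected cost of someone who is shown $k$ independent copies of $\varphi(\oX_T)$ one by one and must accept one of them on the spot. For a stopping time $\tau$ we write $M_\tau=\sup_{\tau\leq s\leq T}X_s-X_\tau$. The regret is at least $M_\tau$ whenever $\tau$ is the best alarm.

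\begin{theorem}\label{thm_inf}
Let $X$ be any L\'evy process. Consider the rule $\tau_1=0$ and
\[ \tau_{j+1}=\inf\big\{t\geq\tau_j\,\big|\,\varphi\big((X_t-X_{\tau_j})^+\big)>m_{k-j}\big\}\wedge T,\qquad 1\leq j<k. \]
\begin{enumerate}
\item[(i)] For every $T\in(0,\infty]$ its expected penalty is at most $m_k$.
\item[(ii)] For $T=\infty$ it is optimal, and $V_k(\varphi,\infty)=m_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Keeping the numbers $m_j$ fixed, we show by induction that the rule with $j$ alarms has expected penalty at most $m_j$ on every horizon $t\leq T$. This is clear for $j=1$. For $j+1$ alarms, let $a=\sup\{x\,|\,\varphi(x)\leq m_j\}$ and let $\sigma$ be the first passage time above $a$. The event $\{\oX_t>a\}=\{\varphi(\oX_t)>m_j\}$ belongs to $\F_\sigma$. On this event $X_\sigma=\oX_\sigma$, so the regret is that of the process restarted at $\sigma$, with $j$ alarms and horizon $t-\sigma$. Off this event the penalty is at most $\varphi(\oX_t)$. Hence the expected penalty is at most $\E[\varphi(\oX_t)\wedge m_j]\leq m_{j+1}$.

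(ii) Take any $k$ alarms, arranged in increasing order, and let $Z$ be their penalty. Let $\sigma_j$ be the $j$-th among the finite $\tau_i$ for which $X_{\tau_i}>X_{\tau_l}$ for all $l<i$, and $\sigma_j=\infty$ if there is none. These are stopping times, $\sigma_{k+1}=\infty$, and $Z\geq\varphi(M_{\sigma_j})$ on $\{\sigma_j<\infty=\sigma_{j+1}\}$. We claim that
\[ \E[Z\,|\,\F_{\sigma_j}]\geq m_{k-j+1}\quad\text{on }\{\sigma_j<\infty\}. \]
For $j=k$ this is the strong Markov property. If the claim holds for $j+1$, then on $\{\sigma_j<\infty\}$
\begin{align*}
\E[Z\,|\,\F_{\sigma_j}]&\geq\E\big[\varphi(M_{\sigma_j})\one_{\{\sigma_{j+1}=\infty\}}+m_{k-j}\one_{\{\sigma_{j+1}<\infty\}}\,\big|\,\F_{\sigma_j}\big]\\
&\geq\E\big[\varphi(M_{\sigma_j})\wedge m_{k-j}\,\big|\,\F_{\sigma_j}\big]=m_{k-j+1}.
\end{align*}
Since $Z=\varphi(\infty)\geq m_k$ on $\{\sigma_1=\infty\}$, we obtain $\E[Z]\geq m_k$.
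\end{proof}

The same proof applies to random walks and to processes killed at an independent exponential time. The case $k=2$ of the next result is the inequality with constant $1/e$ that goes back to \cite{DLT}.

\begin{corollary}\label{cor_prophet}
Let $\gamma_1=1$ and $\gamma_{j+1}=1-e^{-\gamma_j}$. If $T=\infty$ and $\E[\oX_\infty]<\infty$, then
\[ \sup_{\tau_1,\dots,\tau_k}\E\Big[\max_{i\leq k}X_{\tau_i}\Big]\geq(1-\gamma_k)\,\E[\oX_\infty], \]
with equality whenever $X$ has no positive jumps.
\end{corollary}

\begin{proof}
We may assume that $\mu=\E[\oX_\infty]>0$. Let $I(x)=\E[(\oX_\infty-x)^+]$. Restarting at the first passage above $x$ gives $I(x)\geq\mu\P(\oX_\infty>x)$, and the right hand side is $-\mu I'(x)$ for a.e.\ $x$. Hence $I(x)\geq\mu e^{-x/\mu}$, with equality in the absence of positive jumps. For $\varphi(x)=x$ we have $m_{j+1}=\mu-I(m_j)$, and $m_k\leq\mu\gamma_k$ follows by induction.
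\end{proof}

From now on $T<\infty$. The rule in Theorem \ref{thm_inf} ignores the remaining time and is no longer optimal in general, not even asymptotically. We work under the assumption
\begin{enumerate}
\item[(A1)] $0$ is regular for $(0,\infty)$ and $X$ is not a subordinator.
\end{enumerate}
It holds for every process of unbounded variation, and for every spectrally negative process with non-monotone paths.

\begin{remark}
The excluded cases are degenerate. For a subordinator one alarm at $T$ has no regret. If $0$ is irregular for $(0,\infty)$, then $\sigma=\inf\{t\,|\,X_t>0\}$ is a.s.\ positive. Alarms at $0$ and at the first $k-1$ successive ladder epochs have no regret unless all these epochs occur by time $T$. Hence $V_k(\varphi,T)\leq m_1e^{qT}\E[e^{-q\sigma}]^{k-1}$ for every $q>0$, and $V_k$ decays faster than any exponential.
\end{remark}

Let $f$ be a bounded penalty and $f_\infty=\sup f$. Define $\Lambda(0)=f_\infty$ and
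\[ \Lambda(r)=\int_0^1f(u/r)\d u\quad(r>0),\qquad \Lambda^*(q)=\inf_{r\geq0}\big(\Lambda(r)+qr\big)\quad(q\geq0). \]
A \emph{control} is a non-negative predictable process $r$ with $\int_0^Tr_s\d L_s\leq1$ a.s. Put
\begin{align}
v(f)&=\inf_r\ \E\big[\Lambda(r_\theta);\,\theta<T\big],\label{eq_primal}\\
v^*(f)&=\sup_Q\Big(\E\Big[\Lambda^*\Big(\frac{Q_{\theta-}}{\lambda(T-\theta)}\Big);\,\theta<T\Big]-Q_0\Big),\label{eq_dual}
\end{align}
where $r$ ranges over all controls and $Q$ over all bounded non-negative martingales. Our main result identifies the scaling limit of \eqref{eq_main}.

\begin{theorem}\label{thm_limit}
Let $T<\infty$ and assume (A1). For a bounded penalty $f$ let $\varphi_k(x)=f(kR(x))$. Then
\[ \lim_{k\to\infty}V_k(\varphi_k,T)=v(f)=v^*(f). \]
Moreover, $v(f)$ depends on the law of $X$ only through the function $t\mapsto\P(X_t>0)$.
\end{theorem}

For a fixed penalty $\varphi$, which may be unbounded, the control problem can be solved under the assumption
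\begin{enumerate}
\item[(A2)] $\varphi\circ R^{-1}$ is regularly varying at $0$ with index $p>0$.
\end{enumerate}

\begin{theorem}\label{thm_power}
Let $T<\infty$ and assume (A1) and (A2). The equation
\begin{equation}\label{eq_volterra}
c(t)=\int_{[0,t)}\lambda(t-s)^{\frac1{p+1}}\big((p+1)\,c(t-s)\big)^{\frac p{p+1}}\,U(\mathrm{d}s),\qquad 0<t\leq T,
\end{equation}
has a largest bounded non-negative Borel solution $c$. This solution is strictly positive, and
\[ V_k(\varphi,T)\sim c(T)\,\varphi\big(R^{-1}(1/k)\big)\quad\text{as }k\to\infty. \]
\end{theorem}

Theorem \ref{thm_limit} follows from Lemmas \ref{lem_lower}--\ref{lem_universal}, and Theorem \ref{thm_power} from Lemmas \ref{lem_eq}--\ref{lem_trunc}.

In \eqref{eq_primal}, $kr_s$ is the number of alarms spent per unit of local time. After each alarm one waits until $X$ has gained the amount $R^{-1}(1/(kr_s))$, and one alarm is saved for time $T$. On $\{\theta<T\}$ the regret, measured in the scale $kR$, is then approximately uniform on $(0,1/r_\theta)$. Theorem \ref{thm_limit} says that no other strategy does better in the limit. In particular, alarms below the running supremum, which are essential for $k=1$ \cite{GPS,BDP}, gain nothing to first order. In \eqref{eq_dual}, $Q$ is the price of the whole budget of alarms. The result can be seen as a non-anticipating counterpart of the point density formulas in the theory of quantisation \cite{GL}.

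The two ladder processes have separate roles. The ladder heights fix the scale of the regret, and the ladder times fix the constant. Thus all symmetric processes satisfying (A1) have the same limit, whatever their jumps. The solution $c$ is the decreasing limit of the Picard iterates of \eqref{eq_volterra} started from the constant $((p+1)/\lambda(T))^p$. Maximality is needed to single it out, since $c=0$ is also a solution.

We do not determine $V_k(\varphi,T)$ exactly for fixed $k$ and finite $T$, and non-monotone penalties such as the one in \cite{CS} are not covered.

\section{Remaining proofs}\label{sec_proofs}

Throughout this section $T<\infty$ and (A1) holds. The first two lemmas are standard in substance. Estimates of the type in Lemma \ref{lem_small} can be found in \cite{KMR,CM}. We include proofs because we need the statements without further assumptions.

\begin{lemma}\label{lem_path}
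\begin{enumerate}
\item[(i)] $\lambda(t)>0$ for all $t>0$.
\item[(ii)] For $t>0$ and every non-negative predictable process $K$,
\begin{equation}\label{eq_comp}
\E[K_{\theta_t};\,\theta_t<t]=\E\int_0^tK_s\lambda(t-s)\d L_s.
\end{equation}
In particular, $\theta$ has no atoms in $[0,T)$.
\item[(iii)] Almost surely, $\theta$ is the only $s\in[0,T]$ with $X_{s-}\vee X_s=\oX_T$, and $X$ does not jump upwards at $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $X$ is not a subordinator, $Y$ takes arbitrarily large values with positive probability. Also $\P(\oX_t<y)>0$ for large $y$. So excursions longer than $t$ occur.

(ii) The measure $U$ has no atoms because $L$ is continuous. By the compensation formula, the probability that $t$ is the right end point of an excursion interval is $\int\mathbf{n}(\zeta=t-s)\,U(\mathrm{d}s)=0$. Outside this event, $\theta_t<t$ if and only if an excursion starts at some $s<t$ and has $\zeta>t-s$, in which case $s=\theta_t$. The compensation formula gives \eqref{eq_comp}.

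(iii) Since $Y$ vanishes at first passage times, $\oX$ is constant on $[\theta,T]$, and so $\theta$ has the stated property. Suppose that two times $s<s'$ have it, and take a rational $w\in(s,s')$. The stopping times $\inf\{t\geq w\,|\,X_t>\oX_w-1/n\}$ increase to a stopping time $D\leq s'$. We have $Y>0$ on $[w,D)$, and quasi-left continuity gives $X_D=\oX_T$. By regularity and the strong Markov property, $X$ exceeds $X_D$ immediately after $D$. Hence $D=T$, and $T$ is the right end point of an excursion interval, which has probability zero. Likewise $X$ exceeds its current value immediately after each of its jump times, and it does not jump at $T$. This excludes an upward jump at $\theta$.
\end{proof}

\begin{lemma}\label{lem_small}
For every $t>0$,
\[ \lambda(t)\leq\liminf_{x\downarrow0}\frac{F_t(x)}{R(x)}\leq\limsup_{x\downarrow0}\frac{F_t(x)}{R(x)}\leq\lambda(t-). \]
\end{lemma}

\begin{proof}
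For $q>0$ let $R_q(x)=\E\int_0^\infty e^{-qs}\one_{\{\oX_s\leq x\}}\d L_s$. The Wiener--Hopf factorisation gives
\[ \int_0^\infty e^{-qt}F_t(x)\d t=\frac{\kappa(q)}{q}R_q(x). \]
Restarting at the first zero of $Y$ after time $\delta>0$, we see that
\[ \E\int_\delta^\infty\one_{\{\oX_s\leq x\}}\d L_s\leq F_\delta(x)R(x). \]
Hence $e^{-q\delta}(1-F_\delta(x))\leq R_q(x)/R(x)\leq1$. As $F_\delta(0)=0$ and $\delta$ is arbitrary, $R_q(x)/R(x)\to1$ when $x\downarrow0$. By \eqref{eq_kappa} and the continuity theorem for Laplace transforms, $\int_a^bF_t(x)\d t/R(x)\to\int_a^b\lambda(t)\d t$ for $0<a<b$. The claim follows because $F_t(x)$ is non-increasing in $t$ and $\lambda$ is right continuous.
\end{proof}

In the next four lemmas $f$ is a bounded penalty and $\varphi_k(x)=f(kR(x))$. We have
\[ \Lambda(r)=\int_{[0,\infty)}(1-ru)^+\d f(u), \]
so $\Lambda$ is convex and continuous on $[0,\infty)$, and $\Lambda(r/(1+\eps))\leq\Lambda(r)+\eps f_\infty$ for $\eps>0$. The function $\Lambda^*$ is continuous with values in $[0,f_\infty]$. Since $f$ is non-decreasing,
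\begin{equation}\label{eq_young}
\int_0^\infty(y-f(u))^+\d u=\sup_{w>0}w\big(y-\Lambda(1/w)\big)\leq q\quad\text{if }y\leq\Lambda^*(q).
\end{equation}
For non-negative predictable $r$ we put
\[ J(r)=\E[\Lambda(r_\theta);\,\theta<T]=\E\int_0^T\Lambda(r_s)\lambda(T-s)\d L_s. \]

The lower bound rests on a splitting of the penalty into a threshold and a surplus, as in Samuel-Cahn's proof of the prophet inequality \cite{SC}. The threshold is chosen so that the expected surplus of any alarm is controlled by a martingale. The use of martingales as multipliers is familiar from the dual approach to optimal stopping \cite{Rogers}.

\begin{lemma}\label{lem_lower}
$\liminf_kV_k(\varphi_k,T)\geq v^*(f)$.
\end{lemma}

\begin{proof}
We may assume that $f_\infty>0$. Fix a bounded non-negative martingale $Q$ and $\delta\in(0,f_\infty)$. Every continuity point of $\lambda$ in $(0,T)$ lies in an interval $(t_1,t_2)$ with $0<t_1<t_2<T$ and $\lambda(t_1-)<(1+\delta)\lambda(t_2)$. Let $G$ be a finite union of such intervals. By Lemma \ref{lem_small} and monotonicity in $t$ there is $x_0>0$ with
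\begin{equation}\label{eq_G}
F_t(x)\leq(1+\delta)\lambda(t)R(x)\quad\text{for all }t\in G,\ x\leq x_0.
\end{equation}
Define
\[ H_s=\Big(\Lambda^*\Big(\frac{Q_s}{\lambda(T-s)}\Big)-\delta\Big)^+\one_{\{T-s\in G\}}. \]

We first show that for all large $k$ and all stopping times $\tau\leq T$,
\begin{equation}\label{eq_surplus}
\E\big[(H_\tau-\varphi_k(M_\tau))^+\big]\leq(1+\delta)Q_0/k.
\end{equation}
Let $w(z)=\sup\{u\,|\,f(u)<z\}$ for $z>0$. This function is bounded on $(0,f_\infty-\delta]$. Hence \eqref{eq_G} shows that for large $k$, all $t\in G$ and all $y\leq f_\infty-\delta$,
\begin{align*}
\E\big[(y-\varphi_k(\oX_t))^+\big]&\leq\int_0^y\P\big(kR(\oX_t)\leq w(z)\big)\d z\\
&\leq\frac{(1+\delta)\lambda(t)}{k}\int_0^yw(z)\d z=\frac{(1+\delta)\lambda(t)}{k}\int_0^\infty(y-f(u))^+\d u.
\end{align*}
Apply this with $t=T-\tau$ and $y=H_\tau$. By the strong Markov property and \eqref{eq_young}, the conditional expectation of $(H_\tau-\varphi_k(M_\tau))^+$ given $\F_\tau$ is at most $(1+\delta)Q_\tau/k$. Optional stopping gives \eqref{eq_surplus}.

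Next fix $\eta>0$ and let $\underline H_\eta=\inf\{H_s\,|\,s\leq T,\ X_s\geq\oX_T-\eta\}$. For large $k$ we have $\varphi_k(\eta)\geq f_\infty-\delta$. Then the penalty $Z$ of any $k$ alarms satisfies
\[ Z\geq\underline H_\eta-\sum_{i=1}^k\big(H_{\tau_i}-\varphi_k(M_{\tau_i})\big)^+. \]
Indeed, if the regret exceeds $\eta$, then $Z\geq f_\infty-\delta\geq\underline H_\eta$. Otherwise the best alarm $\tau$ satisfies $H_\tau\geq\underline H_\eta$ and $Z\geq\varphi_k(M_\tau)$. Together with \eqref{eq_surplus} this yields
\[ \liminf_kV_k(\varphi_k,T)\geq\E[\underline H_\eta]-(1+\delta)Q_0. \]

Now let $\eta\downarrow0$. By Lemma \ref{lem_path}(iii) the times $s$ with $X_s\geq\oX_T-\eta$ converge uniformly to $\theta$. If $X$ jumps at $\theta$, then they eventually lie strictly to the left of $\theta$. If $X$ does not jump at $\theta$, then neither does $Q$, because martingales in the natural filtration of a L\'evy process jump only when the process does (this follows from the representation theorem, Theorem III.4.34 in \cite{JS}). Moreover $\lambda$ is a.s.\ continuous at $T-\theta$ on $\{\theta<T\}$, by Lemma \ref{lem_path}(ii). Therefore
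\[ \lim_{\eta\downarrow0}\underline H_\eta\geq\Big(\Lambda^*\Big(\frac{Q_{\theta-}}{\lambda(T-\theta)}\Big)-\delta\Big)^+\one_{\{T-\theta\in G\}}\quad\text{a.s.} \]
To finish, use monotone convergence, let $G$ increase to a set containing all continuity points of $\lambda$ in $(0,T)$, and let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem_upper}
$\limsup_kV_k(\varphi_k,T)\leq v(f)$.
\end{lemma}

\begin{proof}
Let $\nu(B)=\E\int_0^T\one_B\d L$, a finite measure on the predictable $\sigma$-field. By \eqref{eq_comp}, $\lambda(T-\cdot)$ is $\nu$-integrable. So $J$ is continuous under convergence in $\nu$-measure. Fix $\eps>0$. Take a nearly optimal control, multiply it by a constant slightly less than $1$, and approximate the result in $L^1(\nu)$ by step processes. This produces
\[ r=\sum_{i<n}r_i\one_{(t_i,t_{i+1}]},\qquad 0=t_0<\dots<t_n=T, \]
where each $r_i$ is $\F_{t_i}$-measurable and takes finitely many strictly positive values, such that
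\[ J(r)\leq v(f)+\eps\quad\text{and}\quad\P\Big(\int_0^Tr_s\d L_s\geq1\Big)\leq\eps. \]

Let $k$ be large, and ignore for the moment the limit on the number of alarms. In the block $[t_i,t_{i+1})$ place an alarm at the first zero of $Y$, and then a new one whenever $X$ exceeds its value at the previous alarm by more than $x_i=R^{-1}(1/(kr_i))$. All these alarms are zeros of $Y$. Let $N$ be their total number, and let $\Delta_s$ be $\oX_{s-}$ minus the value of $X$ at the last alarm strictly before $s$. The process $\Delta$ is predictable.

Call the stretch from one alarm to the next a cycle, where the last cycle of a block is allowed to run to its natural end. Consider the integrals of $1$ and of $\varphi_k(\Delta)$ with respect to $L$ over successive cycles. Given $\F_{t_i}$, the pairs obtained in block $i$ form an initial segment of an i.i.d.\ sequence distributed as
\[ (\ell,w)=\Big(\int_0^\infty\one_{\{\oX_s\leq x\}}\d L_s,\ \int_0^\infty\one_{\{\oX_s\leq x\}}\varphi_k(\oX_s)\d L_s\Big),\qquad x=x_i. \]
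(If a cycle never ends, complete the sequence with independent copies.) We have
\[ \E[\ell]=R(x)=\frac1{kr_i},\qquad \E[w]=\int_0^xf(kR(y))\d R(y)=\frac{\Lambda(r_i)}{kr_i}. \]
The Markov property of the ladder height process gives $\P(\ell>a+b)\leq\P(\ell>a)\P(\ell>b)$, so that $\E[\ell^2]\leq2\E[\ell]^2$. Also $w\leq f_\infty\ell$. Thus both second moments are $O(k^{-2})$. By Kolmogorov's maximal inequality, the sums over the first $\lfloor ka\rfloor$ cycles converge in probability, locally uniformly in $a\geq0$, to $a/r_i$ and $a\Lambda(r_i)/r_i$. No local time accumulates in a block before its first alarm. Consequently, for every $t\leq T$,
\[ \frac Nk\to\int_0^Tr_s\d L_s\quad\text{and}\quad\int_0^t\varphi_k(\Delta_s)\d L_s\to\int_0^t\Lambda(r_s)\d L_s \]
in probability. The second convergence also holds in $L^1$, being dominated by $f_\infty L_T$. Approximating $\lambda(T-\cdot)$ in $L^1(U)$ by step functions and using \eqref{eq_comp}, we get
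\[ \E[\varphi_k(\Delta_\theta);\,\theta<T]=\E\int_0^T\varphi_k(\Delta_s)\lambda(T-s)\d L_s\to J(r). \]

Finally keep only the first $k-1$ alarms and add one at $T$. On $\{\theta=T\}$ the regret is zero a.s. On $\{\theta<T,\ N<k\}$ it is at most $\Delta_\theta$, because $\oX_{\theta-}=\oX_T$ by Lemma \ref{lem_path}(iii). Hence $\limsup_kV_k(\varphi_k,T)\leq v(f)+\eps+\eps f_\infty$.
\end{proof}

\begin{lemma}\label{lem_dual}
$v(f)\leq v^*(f)$.
\end{lemma}

\begin{proof}
Fix $C>0$. For bounded non-negative predictable $r$, and for $\xi\in L^2(\F_T)$ with $0\leq\xi\leq C$, let
\[ \Psi(r,\xi)=J(r)+\E\Big[\xi\Big(\int_0^Tr_s\d L_s-1\Big)\Big]. \]
This is convex in $r$. Since $L_T\in L^2$, it is affine and weakly continuous in $\xi$, and $\xi$ ranges over a weakly compact convex set. The minimax theorem of Fan \cite{Fan}, which requires compactness and semicontinuity in one variable only, gives $\inf_r\sup_\xi\Psi=\sup_\xi\inf_r\Psi$.

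For given $\xi$ let $Q_s=\E[\xi\,|\,\F_s]$. By predictable projection,
\[ \Psi(r,\xi)=\E\int_0^T\big(\lambda(T-s)\Lambda(r_s)+Q_{s-}r_s\big)\d L_s-Q_0. \]
Let $r_s$ minimise the integrand over a finite set of non-negative rationals containing $0$, and let these sets increase to all non-negative rationals. Dominated convergence and \eqref{eq_comp} show that
\[ \inf_r\Psi(r,\xi)=\E\int_0^T\lambda(T-s)\Lambda^*\Big(\frac{Q_{s-}}{\lambda(T-s)}\Big)\d L_s-Q_0\leq v^*(f). \]
So for each $\eps>0$ there is $r$ with
\[ J(r)+C\,\E\Big[\Big(\int_0^Tr_s\d L_s-1\Big)^+\Big]\leq v^*(f)+\eps. \]
The process $r'_s=(1+\eps)^{-1}r_s\one_{\{\int_0^sr\d L<1+\eps\}}$ is a control. It equals $r/(1+\eps)$ on $[0,T]$ outside an event of probability at most $(v^*(f)+\eps)/(C\eps)$. Hence
\[ v(f)\leq J(r')\leq v^*(f)+\eps+\eps f_\infty+f_\infty\frac{v^*(f)+\eps}{C\eps}. \]
As $v^*(f)\leq f_\infty$, we may let $C\to\infty$ and then $\eps\downarrow0$.
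\end{proof}

\begin{lemma}\label{lem_universal}
The value $v(f)$ depends on the law of $X$ only through $t\mapsto\P(X_t>0)$.
\end{lemma}

\begin{proof}
For a control $r$ let $\tilde r_l=r_{S_l}\one_{\{S_l<T\}}$. Then $\int_0^\infty\tilde r_l\d l\leq1$ and
\[ J(r)=\E\int_0^\infty\Lambda(\tilde r_l)\lambda(T-S_l)\one_{\{S_l<T\}}\d l. \]
The increments of $S$ after $l$ are independent of $\F_{S_l}$ on $\{S_l<\infty\}$, and $S$ has no fixed discontinuities. Therefore $\E[\tilde r_l\,|\,S]=g(l,(S_u)_{u<l})$ a.s.\ for a.e.\ $l$, with $g$ jointly measurable. The process $r'_t=g(L_t,(S_u)_{u<L_t})$ is a measurable functional of the continuous path $(L_{s\wedge t})_{s\geq0}$, so it is predictable. It satisfies the budget constraint, and $J(r')\leq J(r)$ by Jensen's inequality. Thus $v(f)$ is determined by the law of $S$, and the claim follows from \eqref{eq_kappa}.
\end{proof}

This proves Theorem \ref{thm_limit}, and we turn to Theorem \ref{thm_power}. Let $\beta=p/(p+1)$. For a bounded Borel function $c\geq0$ on $(0,T]$ define $h_c(0)=0$ and
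\[ h_c(t)=\Big(\frac{(p+1)c(t)}{\lambda(t)}\Big)^\beta,\qquad \mathcal{T}c(t)=\E[h_c(t-\theta_t)],\qquad 0<t\leq T. \]
By \eqref{eq_comp}, equation \eqref{eq_volterra} reads $c=\mathcal{T}c$. We will use repeatedly that
\begin{equation}\label{eq_h}
\beta\lambda(t)h_c(t)^{1/\beta}=p\,c(t).
\end{equation}

\begin{lemma}\label{lem_eq}
For each $\eps\geq0$ the equation $c=\eps+\mathcal{T}c$ has a largest bounded solution $c_\eps$. We have $c_\eps\downarrow c_0$ as $\eps\downarrow0$, and
\[ 0<c_0(t)\leq\big((p+1)/\lambda(t)\big)^p\quad\text{for }0<t\leq T. \]
\end{lemma}

\begin{proof}
The operator $\mathcal{T}$ is monotone, commutes with bounded pointwise limits, and satisfies
\begin{equation}\label{eq_Tbound}
\sup_{s\leq t}\mathcal{T}c(s)\leq\Big(\frac{p+1}{\lambda(t)}\sup_{s\leq t}c(s)\Big)^\beta.
\end{equation}
Let $C_\eps$ be the positive root of $C=\eps+((p+1)C/\lambda(T))^\beta$. By \eqref{eq_Tbound}, every bounded $c$ with $c\leq\eps+\mathcal{T}c$ is at most $C_\eps$. The iterates of $\eps+\mathcal{T}$ started from $C_\eps$ decrease to a solution $c_\eps$ that dominates all such $c$. It follows that $c_\eps$ is non-decreasing in $\eps$. Its limit as $\eps\downarrow0$ solves $c=\mathcal{T}c$ and dominates $c_0$, so it equals $c_0$. The upper bound on $c_0$ follows from \eqref{eq_Tbound}.

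Since $t\mapsto\E[L_t]$ is positive, non-decreasing and subadditive, $U([0,t])\geq at$ on $(0,T]$ for some $a>0$. For $c(t)=\gamma t^{p+1}$ we obtain, integrating in \eqref{eq_volterra} over $[0,t/2]$ only,
\[ \mathcal{T}c(t)\geq\lambda(T)^{1-\beta}\gamma^\beta a\,(t/2)^{p+1}. \]
For small $\gamma>0$ this is at least $c(t)$, and so $c_0\geq c>0$.
\end{proof}

\begin{lemma}\label{lem_verif}
Let $f_A(u)=u^p\wedge A$. Then $v(f_A)\uparrow c_0(T)$ as $A\to\infty$.
\end{lemma}

\begin{proof}
Let $h$ be a bounded Borel function on $[0,T]$ and $g(t)=\E[h(t-\theta_t)]$. Let $B$ be bounded, continuous, adapted and non-decreasing, with $\mathrm{d}B\ll\mathrm{d}L$. Then
\begin{equation}\label{eq_parts}
\E[B_\theta h(T-\theta)]=B_0g(T)+\E\int_0^Tg(T-s)\d B_s.
\end{equation}
To see this, note that $B_\theta=B_T=B_0+\int_0^\infty\one_{\{\sigma_x<T\}}\d x$, where $\sigma_x=\inf\{s\,|\,B_s>B_0+x\}$. On $\{\sigma_x<T\}$ we have $Y_{\sigma_x}=0$, and hence $\E[h(T-\theta)\,|\,\F_{\sigma_x}]=g(T-\sigma_x)$. Integration over $x$ gives \eqref{eq_parts}. Below, $\Lambda$ and $J$ refer to $f_A$.

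For the lower bound take $h=h_{c_0}$, so that $g=c_0$. Fix $\eps>0$ and $A\geq\eps^{-p}\sup h$. For $0\leq y\leq A$ we have $\int_0^\infty(y-f_A(u))^+\d u=\beta y^{1/\beta}$, so the equality in \eqref{eq_young} gives
\[ \Lambda(r)\geq y-\beta ry^{1/\beta}\quad\text{for all }r\geq0. \]
Given a control $r$, let $B_s=(1+\eps-\int_0^sr\d L)^{-p}$. Then $\mathrm{d}B_s=pB_s^{1/\beta}r_s\d L_s$. Use the last inequality with $y=B_sh(T-s)$, and then \eqref{eq_comp}, \eqref{eq_h} and \eqref{eq_parts}:
\[ J(r)\geq\E[B_\theta h(T-\theta)]-\E\int_0^Tc_0(T-s)\d B_s=(1+\eps)^{-p}c_0(T). \]

For the upper bound take $h=\eps+h_{c_\eps}$ with $\eps>0$. Then $g=c_\eps$, and $pc_\eps\leq\beta\lambda h^{1/\beta}$ by \eqref{eq_h}. Put
\[ b_t=\exp\Big(p\int_0^th(T-s)^{-1/p}\d L_s\Big),\qquad r_t=\big(b_th(T-t)\big)^{-1/p}. \]
This is a control, since $\int_0^Tr\d L=1-b_T^{-1/p}$. For every $A$ we have $\Lambda(r_t)\leq r_t^{-p}/(p+1)=(1-\beta)b_th(T-t)$. For $n>1$ consider the finite quantity
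\[ I_n=\E\int_0^T\one_{\{b_s<n\}}b_sh(T-s)\lambda(T-s)\d L_s. \]
By \eqref{eq_comp}, and by \eqref{eq_parts} with $B=b\wedge n$,
\[ I_n\leq c_\eps(T)+\E\int_0^T\one_{\{b_s<n\}}\,p\,c_\eps(T-s)\,b_sh(T-s)^{-1/p}\d L_s\leq c_\eps(T)+\beta I_n. \]
Therefore $v(f_A)\leq J(r)\leq(1-\beta)\lim_nI_n\leq c_\eps(T)$. Now let $\eps\downarrow0$ in both bounds.
\end{proof}

It remains to remove the truncation. We do so by setting aside a small fraction of the alarms for the rule of Theorem \ref{thm_inf}. We drop $T$ from the notation $V_k(\varphi,T)$.

\begin{lemma}\label{lem_trunc}
Assume (A2) and let $a_k=\varphi(R^{-1}(1/k))$. Then $V_k(\varphi)/a_k\to c_0(T)$.
\end{lemma}

\begin{proof}
By (A2), $\varphi(R^{-1}(u/k))/a_k\to u^p$ for every $u\geq0$. By monotonicity, $(\varphi(x)/a_k)\wedge A-f_A(kR(x))\to0$ uniformly in $x$, for each $A>0$. Theorem \ref{thm_limit} gives
\begin{equation}\label{eq_trunc}
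V_k(\varphi\wedge Aa_k)/a_k\to v(f_A),
\end{equation}
and so $\liminf_kV_k(\varphi)/a_k\geq c_0(T)$ by Lemma \ref{lem_verif}.

For $y\geq0$ the function $\varphi^y=(\varphi-y)^+$ is again a penalty. From \eqref{eq_moser} we get $m_{j+1}(\varphi^y)\leq m_j(\varphi^y)\P(\varphi(\oX_T)>y)$, and therefore
\begin{equation}\label{eq_excess}
m_{2n}(\varphi^y)\leq m_n(\varphi)\,\P\big(\varphi(\oX_T)>y\big)^n.
\end{equation}
Induction in \eqref{eq_moser} also gives $m_j(\varphi)\leq y+m_j(\varphi^y)$. By Lemma \ref{lem_small},
\begin{equation}\label{eq_ball}
\liminf_k\ k\,\P\big(\varphi(\oX_T)\leq Aa_k\big)\geq\lambda(T)A^{1/p}.
\end{equation}
Choose $A_0$ with $\exp(-\lambda(T)A_0^{1/p})<2^{-p-2}$ and take $y=A_0a_n$. Since $a_n/a_{2n}\to2^p$, for large $n$ we obtain
\[ \frac{m_{2n}(\varphi)}{a_{2n}}\leq2^{p+1}A_0+\frac12\,\frac{m_n(\varphi)}{a_n}. \]
So $m_n(\varphi)/a_n$ is bounded along the powers of $2$. By monotonicity, there is $C$ with $m_n(\varphi)\leq Ca_n$ for all large $n$.

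Now fix $\eps\in(0,1/2)$ and $A>0$, and let $n=\lfloor\eps k\rfloor$ and $k'=k-2n$. Use $k'$ alarms for the penalty $\varphi\wedge Aa_k$ and the other $2n$ for the penalty $\varphi^{Aa_k}$. These two penalties add up to $\varphi$, and the joint regret is the smaller of the two separate regrets. Since $a_k\leq a_{k'}$, Theorem \ref{thm_inf}(i) gives
\[ V_k(\varphi)\leq V_{k'}(\varphi\wedge Aa_{k'})+m_{2n}(\varphi^{Aa_k}). \]
By \eqref{eq_trunc}, \eqref{eq_excess}, \eqref{eq_ball} and Lemma \ref{lem_verif},
\[ \limsup_k\frac{V_k(\varphi)}{a_k}\leq(1-2\eps)^{-p}c_0(T)+C\eps^{-p}\exp\big(-\eps\lambda(T)A^{1/p}\big). \]
Let $A\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\section{Some examples}\label{sec_exam}

Suppose first that $T<\infty$ and
\begin{equation}\label{eq_rho}
\P(X_t>0)=\rho\in(0,1)\quad\text{for all }t>0.
\end{equation}
This covers all strictly stable processes with non-monotone paths and, with $\rho=1/2$, all symmetric processes that are not compound Poisson. Assumption (A1) holds by Rogozin's criterion. We have $\kappa(q)=q^\rho$ and $\lambda(t)=t^{-\rho}/\Gamma(1-\rho)$, and $\theta_t/t$ has the $\mathrm{Beta}(\rho,1-\rho)$ law.

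\begin{corollary}\label{cor_power}
Assume \eqref{eq_rho} and (A2), and let $kF_T(x_k)\to1$. Then $V_k(\varphi,T)\sim K(p,\rho)\,\varphi(x_k)$, where
\[ K(p,\rho)=(p+1)^p\left(\frac{\Gamma(1+(p-1)\rho)}{\Gamma(1-\rho)\,\Gamma(1+p\rho)}\right)^{p+1}. \]
In particular, for the quantile penalty $\varphi(x)=\P(\oX_T<x)$,
\[ \lim_{k\to\infty}kV_k(\varphi,T)=2\Big(\frac{\sin\pi\rho}{\pi\rho}\Big)^2. \]
\end{corollary}

\begin{proof}
The expression in large brackets equals $\E[(1-\theta_1)^{p\rho}]$. Substitution shows that $c=K(p,\rho)\lambda^{-p}$ solves $c=\mathcal{T}c$. By Lemma \ref{lem_eq}, $D=\sup(c_0/c)$ lies in $[1,\infty)$. Then $c_0=\mathcal{T}c_0\leq D^\beta c$, so $D=1$ and $c_0=c$. By Lemma \ref{lem_small} we have $F_T(x)\sim\lambda(T)R(x)$ as $x\downarrow0$. Hence $\varphi(x_k)\sim\lambda(T)^{-p}\varphi(R^{-1}(1/k))$, and the quantile penalty satisfies (A2) with $p=1$. Now apply Theorem \ref{thm_power}.
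\end{proof}

For symmetric processes the last limit is $8/\pi^2$. By comparison, the recursion \eqref{eq_moser} for a uniform variable gives $m_k\sim2/k$. For standard Brownian motion and $T=1$ we have $x_k\sim\sqrt{\pi/2}/k$, and so
\[ V_k(x,1)\sim\frac{4\sqrt2}{\pi^{3/2}k}\quad\text{and}\quad V_k(x^2,1)\sim\frac{9\pi}{16k^2}. \]
The second formula concerns the problem of Graversen, Peskir and Shiryaev \cite{GPS} with $k$ alarms. For a strictly $\alpha$-stable process, $R(x)$ is proportional to $x^{\alpha\rho}$. If $\E[\oX_T^{\,a}]<\infty$, the value for the penalty $x^a$ is therefore of exact order $k^{-a/(\alpha\rho)}$. In the presence of positive jumps $\alpha\rho<1$, so such jumps make the supremum easier to catch.

Next we maximise the probability of coming within a given distance of the supremum, which is the criterion of \cite{Pedersen}.

\begin{corollary}\label{cor_prob}
Assume \eqref{eq_rho} with $\rho\leq1/2$, and let $kF_T(\eps_k)\to y\in(0,\infty)$. Then
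\[ \lim_{k\to\infty}\ \sup_{\tau_1,\dots,\tau_k}\P\Big(\oX_T-\max_{i\leq k}X_{\tau_i}\leq\eps_k\Big)=\P\big(L_T\leq y/\lambda(T)\big). \]
For $\rho=1/2$ the limit is $\operatorname{erf}(\sqrt\pi\,y/2)$.
\end{corollary}

\begin{proof}
Let $\ell=y/\lambda(T)$, so that $kR(\eps_k)\to\ell$. By monotonicity and the continuity of the law of $L_T$ we may assume that $kR(\eps_k)=\ell$. We apply Theorem \ref{thm_limit} with $f=\one_{(\ell,\infty)}$, for which $\Lambda(r)=(1-\ell r)^+$.

Extend $\lambda$ and the density $u(t)=t^{\rho-1}/\Gamma(\rho)$ of $U$ by zero to $(-\infty,0]$. Since $u$ is the potential density of $S$, we have $\E[u(t-S_l)]\leq u(t)$. Moreover $\lambda=u$ if $\rho=1/2$, while for $\rho<1/2$ the function $\lambda$ is the convolution of $u$ with $t^{-2\rho}/\Gamma(1-2\rho)$. Hence $\E[\lambda(t-S_l)]\leq\lambda(t)$, and $\Xi_l=\lambda(T-S_l)$ is a non-negative right continuous supermartingale for $(\F_{S_l})_{l\geq0}$.

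For a control $r$ let $\pi_l=(1\wedge\ell r_{S_l})\one_{\{S_l<T\}}$. Then $0\leq\pi_l\leq1$ and $\int_0^\infty\pi_l\d l\leq\ell$. The stopping times $\sigma_x=\inf\{l\,|\,\int_0^l\pi>x\}$ satisfy $\sigma_x\geq x$. As $\theta<T$ a.s., optional stopping and \eqref{eq_comp} give
\[ 1-J(r)=\E\int_0^\infty\pi_l\Xi_l\d l=\int_0^\ell\E[\Xi_{\sigma_x};\,\sigma_x<\infty]\d x\leq\int_0^\ell\E[\Xi_x]\d x=\P(L_T\leq\ell). \]
Equality holds for $r_s=\ell^{-1}\one_{\{L_s\leq\ell\}}$. For $\rho=1/2$ we have $\P(L_T\leq\ell)=\operatorname{erf}(\ell/(2\sqrt T))$ and $\lambda(T)=1/\sqrt{\pi T}$.
\end{proof}

Finally let $X$ be spectrally negative with non-monotone paths, as in \cite{CS}, and let $\Phi$ be the right inverse of its Laplace exponent. We may take $L=\oX$. Then $\kappa=\Phi$, $U([0,t])=\E[\oX_t]$ and $R(x)\sim x$ as $x\downarrow0$. For every $p>0$ and $T<\infty$, Theorem \ref{thm_power} gives
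\[ \lim_{k\to\infty}k^pV_k(x^p,T)=c(T), \]
where the data in \eqref{eq_volterra} are determined by $\Phi$ through \eqref{eq_kappa}. No condition on the L\'evy measure is needed. If $T=\infty$ and $\Phi(0)>0$, then $\oX_\infty$ is exponential with parameter $\Phi(0)$. For the linear penalty, Theorem \ref{thm_inf} then shows that the optimal alarms are the first passage times of the levels
\[ 0,\quad\frac{\gamma_{k-1}}{\Phi(0)},\quad\frac{\gamma_{k-1}+\gamma_{k-2}}{\Phi(0)},\quad\dots,\quad\frac{\gamma_{k-1}+\dots+\gamma_1}{\Phi(0)}, \]
with $\gamma_j$ as in Corollary \ref{cor_prophet}. The least expected regret is $\gamma_k/\Phi(0)$.

\end{document}
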